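# Stationary Nonequilibrium States in the Thermostatted Periodic Lorentz Gas: The Current Is Generically Not Twice Differentiable

Claude

*Autonomous unpublished manuscript*

*Abstract:* We consider a particle in a two dimensional periodic Lorentz gas with finite horizon, driven by a small electric field $E$ and kept at constant speed by a Gaussian thermostat. Bonetto, Daems and Lebowitz argued, from simulations and a heuristic analysis of grazing collisions, that the stationary current $j(E)$ is not twice differentiable. We prove this for generic $C^\infty$ scatterers. For each small $E\neq0$ and a residual set of tables, the Hölder exponent of $j$ at $E$ is at most the Hausdorff dimension of the stationary measure of the collision map, which is less than two. Hence for a generic table the current is $C^2$ on no interval of small fields.

Keywords: Gaussian thermostat, Lorentz gas, nonlinear response, grazing collisions, SRB measure.

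## 1. Introduction

Deterministic thermostats allow one to study a current carrying steady state as an invariant measure of a finite dimensional system. The basic example is the model of Moran and Hoover [MH]. A point particle moves on a torus, is reflected elastically by fixed convex scatterers, and between collisions obeys
$$\dot{\mathbf q}=\mathbf v,\qquad \dot{\mathbf v}=\mathbf E-(\mathbf E\cdot\mathbf v)\mathbf v,\qquad |\mathbf v|=1 .\tag{1.1}$$
We take $\mathbf E=E\hat x$ and write $j(E)$ for the stationary average of $\hat x\cdot\mathbf v$.

Chernov, Eyink, Lebowitz and Sinai [CELS] constructed the stationary state for small $E$, computed its dimension and proved Ohm's law at $E=0$. Their work was extended to general small forces in [C1], [C2], [CZZ]. Demers and Zhang [DZ] proved Hölder continuous dependence on the force and on the scatterers.

Bonetto, Daems and Lebowitz [BDL] found numerically that the slope of $j$ is very irregular. They attributed this to the creation of new collision sequences through grazing trajectories, and concluded, without proof, that stationary averages are not twice differentiable in $E$. This contrasts with smooth uniformly hyperbolic systems [R].

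Irregular dependence on parameters is well established for piecewise expanding interval maps [KD], [KHK], [BS]. For the Lorentz gas, Chernov and Dolgopyat [CD, Chapter 5] proved that the diffusion matrix is log-Lipschitz in the position of a scatterer. They listed a proof that transport coefficients are not smooth as an open problem. The later work on piecewise hyperbolic systems in [Wo], [Ca] concerns response at first order.

Here we prove the claim of [BDL] about the current for generic smooth tables, with a quantitative bound. The singularity is of the kind they proposed. The difficulty is to separate one such singularity from infinitely many others, which might cancel it. Section 2 states the results. Sections 3 to 5 contain the proof.

## 2. Current versus field: results and discussion

### 2.1. Results

A *table* is the complement in a flat torus of finitely many disjoint closed convex scatterers, with $C^\infty$ boundaries of positive curvature, such that every straight line meets the interior of a scatterer.

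Fix a table $Q_*$, for instance the one in [BDL]. Let $\mathcal U$ be the set of tables whose boundary is a normal graph over $\partial Q_*$ with $C^5$ norm less than $\delta_*$. With the $C^\infty$ topology it is a Baire space. We consider fields $|E|<E_*$. The small constants $\delta_*$ and $E_*$ depend only on $Q_*$.

Let $T$ be the collision map in the usual coordinates $(r,\varphi)$. Let $\tau$ and $\Delta$ be the duration and the displacement along $\hat x$ of the next flight. The map has an SRB measure $\nu^+$, with Lyapunov exponents $u>0>-v$. Put $\bar\Delta=\nu^+(\Delta)$ and $\bar\tau=\nu^+(\tau)$. Then
$$j=\bar\Delta/\bar\tau,\qquad v-u=E\bar\Delta,\qquad D:=1+u/v .\tag{2.1}$$
The number $D=D(Q,E)$ is the Hausdorff dimension of $\nu^+$, and $D<2$ for $E\ne0$ [CELS]. Write
$$\delta^2_Hj(Q,E)=j(Q,E+H)-2j(Q,E)+j(Q,E-H).$$

**Theorem.** *(a) Let $0<|E|<E_*$. For a residual set of $Q\in\mathcal U$,*
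$$\limsup_{H\downarrow0}H^{-\beta}\,|\delta^2_Hj(Q,E)|=\infty\qquad\text{for every }\beta>D(Q,E).$$

*(b) For a residual set of $Q\in\mathcal U$ the following hold. On every open interval in $(-E_*,E_*)$, the current fails to be $C^{1+\alpha}$ for some $\alpha<1$. The fields at which it is not twice differentiable form a residual set. The same is true of the conductivity $j(E)/E$.*

The theorem follows from a perturbation result.

**Proposition.** *Let $0<|E|<E_*$. There is an open dense set $\mathcal U_E\subset\mathcal U$ with the following property. If $Q\in\mathcal U_E$, $\beta>D(Q,E)$ and $R\ge5$, then there are tables $Q'$ arbitrarily $C^R$-close to $Q$, with arbitrarily small $H>0$, such that $|\delta_H^2j(Q',E)|>H^\beta$.*

*Proof of the Theorem.* Since $j$ is continuous, the set $\mathcal A_{N,\beta}$ of tables with $|\delta_H^2j(Q,E)|\le H^\beta$ for all $0<H<1/N$ is closed. Its boundary is therefore nowhere dense. Remove these boundaries from $\mathcal U_E$, for all large integers $N$ and rational $\beta$.

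If a remaining table lies in $\mathcal A_{N,\beta}$, it lies in the interior. The Proposition then forces $\beta\le D(Q,E)$. This gives (a).

For (b), apply (a) to all rational $E\neq0$. A $C^{1+\alpha}$ function has second differences $O(H^{1+\alpha})$, which gives the first claim. The fields at which $H^{-2}\delta_H^2j$ is unbounded as $H\to0$ form a $G_\delta$ set containing these rationals, which gives the second. Division by $E$ preserves both properties away from zero. ∎

### 2.2. Known facts

We use the theory of standard pairs [CM, Chapter 7], [C1], [C2]. A *standard family* $\mathcal G$ is a finite mixture of measures on homogeneous unstable curves $W$ of bounded curvature, whose densities have uniformly $\frac13$-Hölder logarithms. We write $|\mathcal G|$ for its mass and $\mathcal Z(\mathcal G)=\int|W|^{-1}d\mathcal G$.

Restricting every curve to a bounded number of intervals of length at most $d$ multiplies $\mathcal Z$ by at most $C$ and leaves mass at most $Cd\,\mathcal Z$.

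Let $\nu_0$ be the probability proportional to $\cos\varphi\,dr\,d\varphi$. The following hold with uniform constants $C$, $\vartheta<1$ and $\alpha_0>0$.

**(F1)** $T$ is reversible and uniformly hyperbolic, with the usual cone, curvature and distortion bounds. Its Jacobian with respect to $\nu_0$ is $e^{-E\Delta}$. For an orbit segment with displacement $X$, let $\Lambda^+$ be the expansion of unstable vectors and $\Lambda^-$ the backward expansion of stable vectors. Then
$$\Lambda^-/\Lambda^+\asymp e^{EX}\cos\varphi_{\rm end}/\cos\varphi_{\rm start}.\tag{2.2}$$

**(F2)** Both $\nu_0$ and $\nu^+$ are standard families with $\mathcal Z\le C$, and
$$\mathcal Z(T^n\mathcal G)\le C(\vartheta^n\mathcal Z(\mathcal G)+|\mathcal G|).$$

**(F3)** If $|\mathcal G|=1$, and $F$ is Lipschitz or equal to $\Delta$ or $\tau$, then
$$|\mathcal G(F\circ T^n)-\nu^+(F)|\le C_F\,\vartheta^{\,n-C\log(2+\mathcal Z(\mathcal G))}.$$
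Almost every point of an unstable curve has time averages $\bar\Delta,\bar\tau$ and expansion rate $u$.

**(F4)** Let $T,T'$ be two of our maps and $V$ a homogeneous stable curve. If $\varrho$ is the density of $T'^{\,n'}T^n\nu_0$ with respect to $\nu_0$, then $\int_V\varrho\cos\varphi\le C|V|^{\alpha_0}$. For $n'=0$ this integral converges as $n\to\infty$, with error $C\vartheta^n$.

Fact (F4) is the uniform spectral gap of [DZ], read in their strong stable and weak norms.

The cited results are uniform over small forces on a fixed table. They also cover $\mathcal U$. Indeed, map $Q_*$ to $Q$ by a diffeomorphism that is $C^4$-close to the identity and has conformal derivative on the boundary. Pulled back and parametrized by arclength, the trajectories of $Q$ are those of $Q_*$ under a $C^2$-small force normal to the velocity, with specular reflections.

We record some consequences. By (F3), $j$ is continuous in $(Q,E)$. The Kawasaki series [CELS], [C2] for $j/E$ converges uniformly and is positive at $E=0$, so $E\bar\Delta>0$ for $E\neq0$ throughout our range. We also have $u/v>1/2$.

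The density $\varrho_n$ of $T^n\nu_0$ lies between $e^{-C|E|n}$ and $e^{C|E|n}$. Thus $\nu^+\to\nu_0$ weakly as $E\to0$, uniformly on $\mathcal U$. Using (F4) at time $C\log(1/d)$, we also get, for small $d$,
$$\lim_{n\to\infty}\int_V\varrho_n\cos\varphi\ \ge d^3\qquad\text{if }|V|\ge d\text{ and }\cos\varphi\ge d\text{ on }V.\tag{2.3}$$

### 2.3. Plan and conventions

We construct a trajectory that grazes the boundary at $p$ points. At each point we place a tiny bump, a *shutter*, which can be open or closed. We then take the alternating sum of the current over the $2^p$ resulting tables.

Only trajectories that encounter every shutter contribute to this sum. We show that they are dominated by one thin beam. The beam is present at the field $E$ and absent at $E\pm H$, so its contribution survives in the second difference.

Fix $Q,E,R,\beta$ as in the Proposition. Reflecting the axis if necessary, assume $E>0$. We choose large constants $K_0$, then $K_1$, then $p$. Finally we let a length $\rho$ tend to zero, and put $L=\log(1/\rho)$.

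Constants $C,c$ do not depend on $K_0,K_1,p$. Constants $C_0$ may depend on $K_0$, but not on $K_1$ or $p$. We write
$$a\lesssim b\quad\text{if}\quad a\le\rho^{-C_0}b,$$
and $a\approx b$ if $a\lesssim b\lesssim a$. Powers of $L$ and constant factors depending on $K_1,p$ are absorbed in this notation.

## 3. A trajectory with many grazing flights

### 3.1. Shadowing and returns

A *chain* is a sequence of points $r_0,\dots,r_N$ on the scatterers in the plane, with consecutive points on different scatterers at bounded distance. Join them by solutions of (1.1), disregarding other scatterers. We require $\cos\varphi\ge-\epsilon_0$ at the ends of these arcs, where $\epsilon_0$ is a small constant. The *defect* $d_t$ is the difference between the angles of incidence and reflection at $r_t$.

**Lemma 1.** *There is $\lambda<1$ such that two $\epsilon_0$-close chains with defects at most $\epsilon_0$ satisfy*
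$$|r_t-r'_t|\le C\Big(\lambda^t|r_0-r_0'|+\lambda^{N-t}|r_N-r'_N|+\sum_k\lambda^{|t-k|}|d_k-d'_k|\Big).$$
*A chain with sufficiently small defects is $\epsilon_0$-close to a chain with the same endpoints and no defects. The constants depend only on $Q_*$.*

*Proof.* The matrix $\partial d_k/\partial r_t$ is tridiagonal. Up to errors $O(E+\epsilon_0)$, column $t$ has diagonal entry
$$2\mathcal K_t+\cos\varphi_t\,(\tau_{t-1}^{-1}+\tau_t^{-1}),$$
where $\mathcal K_t$ is the curvature. Its other two entries have absolute values $\cos\varphi_t/\tau_{t-1}$ and $\cos\varphi_t/\tau_t$.

So this matrix, and its average between the two chains, is diagonally dominant by columns with a uniform margin. The Neumann series bounds the entries of its inverse by $C\lambda^{|t-k|}$. This proves the inequality. Second derivatives of the defects are bounded, so existence follows from the inverse function theorem in $\ell^\infty$. ∎

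Parametrize the tangent trajectories of one orientation by their point of tangency $z$. Let $r_t(z)$, $t\neq0$, be their collision points. By hyperbolicity, $|dr_t/dz|\ge2$ for $|t|>L_0$, where $L_0$ is a constant.

Let $\mathcal U_E$ consist of the tables having a tangent trajectory that is not parallel to $\hat x$ at $z$, has no other tangency for $|t|\le L_0$, and satisfies $r_t(z)\ne z$ on the torus for $0<|t|\le L_0$. This set is open.

It is also dense. Start with a trajectory satisfying the first two conditions. Change the curvature at $z$ slightly, keeping the boundary points and tangents along this segment fixed. Each $|dr_t/dz|$ is strictly increasing in that curvature, so we can make them all different from 1. Nearby points $z$ then satisfy the third condition.

From now on $Q\in\mathcal U_E$, and $J$ is a short closed arc of such points $z$.

**Lemma 2.** *There are $m_0,c>0$ such that the following holds for all $P\in J$ outside a set of length $o(1)$. Let $B$ be the arc of length $\rho$ centered at $P$. Change the table on $B$ by at most $\rho$ in $C^1$, and the field by at most $\rho$. Then any $cL$ consecutive collisions include fewer than $m_0$ on $B$.*

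*Proof.* A violation gives a chain in $Q$, with defects $O(\rho)$, that starts and ends at $P$ and visits $P$ $m_0$ times. Label it by the times of these visits and by the location of each point to accuracy $\epsilon_0$. For small $c$ there are at most $\rho^{-1/2}$ labels.

If $P$ and $P'$ share a label, Lemma 1 at the middle visit gives
$$|P-P'|\le C\rho+C\lambda^{m_0/2}|P-P'|.$$
For large $m_0$, each label therefore excludes length at most $C\rho$. ∎

### 3.2. The trajectory

Call a flight *$d$-clear* if $\cos\varphi\ge d$ at both ends and it stays at distance $d$ from all other scatterers.

Call an orbit segment *forward typical* if any $t$ consecutive steps of it have displacement $t\bar\Delta$, duration $t\bar\tau$ and $\log\Lambda^+=tu$, with errors $o(L)$. Call its time reversal *backward typical*.

Set $\eta=\rho^{R+2}$, $\ell_+=K_0L$ and $\ell_-=CL$, with $C$ large. Lengths are rounded to integers.

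**Lemma 3.** *Let $A$ be any large constant. For small $\rho$ there are an arc $B$ as in Lemma 2 and a chain $\gamma$ without defects such that:*

*(i) Flights $\Gamma_1,\dots,\Gamma_p$ of $\gamma$ are within $C\eta$ of being tangent to $B$, all with the same orientation. The points of near tangency are at distance at least $c\rho/p$ from each other and from the ends of $B$. Apart from these near tangencies, all flights are $c\rho$-clear. All collisions are at distance at least $\rho$ from $B$.*

*(ii) The link from $\Gamma_i$ to $\Gamma_{i+1}$ has an even number of collisions. It consists of $\ell_+$ forward typical steps followed by $\ell_-$ backward typical steps.*

*(iii) Before $\Gamma_1$ there are $AL$ forward typical steps followed by $\ell_-$ backward typical steps. After $\Gamma_p$ there are $\ell_+$ forward typical steps followed by $AL$ backward typical steps.*

*Proof.* Call $z\in J$ *good* if, for $AL$ steps in each time direction, its flights other than the tangent one are $\rho$-clear, $|r_t(z)-z|\ge4\rho$, and the orbit is typical.

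The bad points have measure $o(1)$. For typicality this follows from (F3) and reversibility. Clearance removes boundedly many intervals of length $C\rho$ from each image curve at each step, so (F2) applies. The same is true of the condition on $r_t(z)-z$ when $|t|>L_0$, since $r_t$ moves at least twice as fast as $z$. For $|t|\le L_0$ that condition holds by the choice of $J$.

Choose $B$ satisfying Lemma 2 in which the proportion of bad points is $o(1)$. In it choose intervals $I_0,\dots,I_{p+1}$ of length $\eta$, separated as in (i), with the same property.

We now join $I_i$ to $I_{i+1}$. Push normalized length on $I_i$ forward, and on $I_{i+1}$ backward, by the prescribed numbers of steps. Discard the bad points. Discard also a point if, $k$ steps from the end, its flight is not $C_2\epsilon\lambda^{k/2}$-clear or its collision is within $2\rho+C_2\epsilon\lambda^{k/2}$ of $B$. Here $C_2$ is large compared with the constants of Lemma 1.

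Only $k\le CL$ matter for good points. At those times $\mathcal Z\le C$, if $\ell_-$ is large enough. So the discarded mass is at most $CC_2\epsilon+o(1)$, which is less than $1/10$ for a suitable $\epsilon$ depending only on $Q_*$.

Partition the collision space into squares of side $\epsilon$. By (F3), the two distributions of endpoints approach $\nu^+$ and its time reversal. If $E_*$ is small, both are within $1/10$ of $\nu_0$ in total variation on this partition. Hence some square contains a retained endpoint of each kind. We can prescribe the parity of the link by changing $\ell_+$ by one.

Concatenate these segments. The defects are $O(\epsilon)$ at the junctions and $O(\eta)$ at the intervals $I_i$. Lemma 1 gives a chain without defects, at distance at most $C(\eta+\epsilon\lambda^k)$ when $k$ steps from the nearest junction. This is small compared with the clearances, and the ratios are summable. So (i) holds. Displacements, durations and logarithms of expansions change by $O(1)$ on each segment, which gives (ii) and (iii). ∎

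Put
$$\Lambda=e^{u\ell_++v\ell_-},\qquad \Lambda_*=e^{v\ell_++u\ell_-}.$$
For large $K_0$ we have $\Lambda_*/\Lambda\ge\rho^{-1}$. By (2.2), $k$ consecutive links have $\Lambda^+\approx\Lambda^k$ and $\Lambda^-\approx\Lambda_*^k$. Any $t$ consecutive steps of $\gamma$ satisfy
$$|X|\le t\bar\Delta+o(L),\qquad \Lambda^\pm\gtrsim e^{ut}.\tag{3.1}$$

### 3.3. The shutters

Let $\ell_*=K_1L$. By Lemma 2, the number of collisions with $B$ in $\ell_*$ steps is bounded in terms of $K_1$. Let $K\ge K_1$ be an integer exceeding twice this bound. Define
$$\rho_1=\rho^{K_1^2},\quad \delta_k=\rho_k^{R+2},\quad\rho_{k+1}=\delta_k^{10},\quad w=\rho_{K+2},\quad h=w^{R+2}.$$
In Lemma 3 take $A$ so large that $e^{uAL}\ge h^{-2}$.

Near $\Gamma_i$, let $x$ be arclength along the flight and $y$ the signed distance from it, positive away from the scatterer. The boundary is a graph $y=-f(x)$. Here $f$ is uniformly convex and has its minimum, of size $O(\eta)$, at $x=0$.

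Fix a smooth cutoff $0\le\chi\le1$, equal to 1 on $[-\frac12,\frac12]$ and supported in $[-1,1]$. First subtract $f(0)\chi(Cpx/\rho)$ from $f$, which makes the tangency exact. Then slide the point of tangency along the flight $K$ times. At level $k$, replace $f(x)$ by
$$f\Big(x-\sigma_{i,k}\,\chi\Big(\frac{x-x_{i,k-1}}{\rho_k}\Big)\Big),\qquad x_{i,k}=\sigma_{i,1}+\dots+\sigma_{i,k},\qquad \sigma_{i,k}\in[0,\delta_k].$$
These operations do not change $\gamma$. Call the final point of tangency $P_i$.

Choose $i_*$ with $\Lambda_*^{i_*}\approx\Lambda^{p-i_*}$. Consider two orbits that follow the collisions of $\gamma$ and are $Ch$-close at $\Gamma_2$ and at $\Gamma_{p-1}$. By hyperbolicity they are $h_*/10$-close at $\Gamma_{i_*}$, for a suitable $h_*\approx h\Lambda^{-(p-i_*)}$. Set
$$H=h_*\delta_1^{-3},\qquad m=h^D\Lambda^{-p},\qquad \omega=\vartheta^{\ell_*/3}.\tag{3.2}$$
The beam will have mass $\approx m$, and errors will be smaller by a power of $\omega$. For large $p$ we have $H\le h^2$.

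The heights of the shutters are $h_1=h_p=h$, $h_{i_*}=h_*$, and $h_i=h':=h/\Lambda_*^2$ otherwise. For $s\in\{0,1\}^p$, let $Q_s$ have the boundary
$$y=-f(x)+(s_i-\tfrac12)\,h_i\,\chi\big((x-x_{i,K})/w\big)$$
near $P_i$. Shutter $i$ is *open* if $s_i=0$ and *closed* if $s_i=1$. All the tables $Q_s$ tend to $Q$ in $C^R$ as $\rho\to0$.

A trajectory *queries* shutter $i$ when it meets the region between the two positions of that shutter. If it never does so, it is unchanged when $s_i$ is changed. A query is *steep* if its angle with $\pm\Gamma_i$ is at least $\rho_1$, and *flat* otherwise. A steep query is a collision within $2w$ of $P_i$.

Below, $E'$ denotes one of the fields $E$, $E\pm H$. Lemma 1 continues $\gamma$ to a chain $\gamma'$ without defects for $E'$, at distance $O(H)$. It does not depend on the slides.

**Lemma 4.** *The slides can be chosen so that:*

*(a) For every $s$ and $E'$, no $\ell_*$ consecutive collisions contain steep queries of three different shutters.*

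*(b) For $E'\ne E$, the chain $\gamma'$ passes at distance more than $3h_*$ from $P_{i_*}$.*

*Proof.* Choose the $\sigma_{i,k}$ independently and uniformly. We show that each statement fails with probability $o(1)$.

(a) Take a violating segment that begins and ends with two of the queries. Let $i$ be the shutter of the middle one.

Each collision lies in at most two of the sets $\rho_{k+1}<|x-x_{l,k}|\le3\rho_k$. By the choice of $K$, there is a level $k$ at which the segment avoids these sets for every shutter $l$. Call a collision *inner* if $|x-x_{l,k}|\le\rho_{k+1}$ for some $l$. The three queries are inner.

Label the segment by $k$, the time of the middle query, its inner collisions and their shutters, and the location of every collision to accuracy $\epsilon_0$. There are at most $e^{C\ell_*}\le1/\rho_1$ labels.

Fix a label and all slides of levels at most $k$ except $\sigma_{i,k}$. Compare two segments with this label, for values $\sigma,\sigma'$ of that slide. The finer slides and the states $s$ may be arbitrary.

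We use Wojtkowski's observation [W] that the conformal map $\zeta\mapsto e^{E'\zeta}/E'$ of the plane straightens the trajectories. The scatterers remain strictly convex. After normalization, lengths along the segments change by factors between $e^{-C\ell_*}$ and $e^{C\ell_*}$.

In these coordinates let $e_t,e'_t$ be the unit directions and $l_t,l'_t$ the lengths of the flights. Let $\xi_t=q_t'-q_t$ be the difference of the collision points. The vector $N_t=e_t-e_{t-1}$ is a nonnegative multiple of the outward normal. Summation by parts gives
$$\tfrac12\sum_t(l_t+l'_t)|e'_t-e_t|^2=\sum_t(e'_t-e_t)\cdot(\xi_{t+1}-\xi_t)=\text{end terms}-\sum_t(N'_t-N_t)\cdot\xi_t .$$

At a collision that is not inner, both points lie on a part of the boundary common to the two tables. Convexity gives $(N'_t-N_t)\cdot\xi_t\ge0$.

At an inner collision, the points and tangents are within $e^{C\ell_*}\rho_{k+1}$ of one straight line, since the slides run along a trajectory. The corresponding term is at most $e^{C\ell_*}\rho_{k+1}$ in absolute value. So are the end terms, because the first and last shutters differ from $i$.

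Consequently $|e'_t-e_t|\le e^{C\ell_*}\rho_{k+1}^{1/2}$ for all $t$.

The collision preceding the middle query is not inner. Indeed, a flight from $B$ to a translate of $B$, repeated periodically, would contradict the finite horizon when $E_*$ and $\rho$ are small. At this collision the two adjacent directions determine the normal, and hence the position, in a Lipschitz way. So the two flights arriving at shutter $i$ are $e^{C\ell_*}\rho_{k+1}^{1/2}$-close. They cross $\Gamma_i$ at an angle at least $\rho_1/2$, and therefore
$$|\sigma-\sigma'|\le e^{C\ell_*}\rho_{k+1}^{1/2}/\rho_1\le\delta_k^3 .$$
Each label thus has probability at most $\delta_k^2\le\delta_1^2$. The sum over labels is $o(1)$.

(b) Let $y(x)$ be the height of $\gamma'$ over $\Gamma_{i_*}$. It is $O(H)$ in $C^3$. If $\psi$ is the angle of the flight with the field, (1.1) gives
$$y''=\pm H\sin\psi+O(|y|+|y'|).$$
Since $|\sin\psi|\ge c$ near $J$, we have $|y|+|y'|+|y''|\ge cH$. Hence the set $\{|y|\le4h_*\}$ has length at most $C(h_*/H)^{1/2}=C\delta_1^{3/2}$. The distribution of $x_{i_*,K}$ has density at most $1/\delta_1$. ∎

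We fix slides with these properties.

## 4. Trajectories that query every shutter

### 4.1. Passages

In this section the reference trajectory is $\gamma'$. Its difference from $\gamma$ is negligible compared with $h$.

An orbit segment *follows* $\gamma'$ if its collisions are within $\rho^{C_1}$ of consecutive collisions of $\gamma'$, or of its time reversal. We allow one extra collision, called a *hit*, near $P_i$ on each flight $\Gamma_i$. Here $C_1$ is a large absolute constant. A *passage* is a maximal such segment containing a flat query. Every flat query belongs to a passage.

Away from hits, the clearance of $\gamma'$ gives bounded distortion along a passage. A hit at grazing angle $\theta$ multiplies the expansion by a factor $\asymp1/\theta$.

**Lemma 5.** *(a) If a query lies between two other queries of the same passage, then just before and just after it the orbit is within $Ch$ of $\gamma'$.*

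*(b) Suppose a collision of a passage is within $d$ of $\gamma'$, where $h\le d\le C\rho_1$. From there to the end of the passage, $\Lambda^+\gtrsim d^{-1}$. From the beginning of the passage to there, $\Lambda^+\gtrsim d^{-u/v}$.*

*Proof.* (a) Reversing time if necessary, assume that the mean of the incoming and outgoing slopes is nonnegative. Any hit then occurs at or before $P_i$. The outgoing slope $a$ is at least the absolute value of the incoming one. The outgoing flight passes $P_i$ at a height between $-h$ and $h+Ca^2$.

Suppose $a\ge Ch$, with $C$ large. At the next collision the orbit is displaced from $\gamma'$ in an unstable direction, on the side away from the shutter. Each link has an even number of reflections. So the orbit reaches every later shutter of the passage on that same side, at a height much larger than $h$, and misses it. This contradicts the existence of a later query. Thus $a\le Ch$, which proves (a).

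(b) Let $d_t$ now denote the distance from $\gamma'$. On a stretch without hits, $d_t+h$ grows by at most a constant times the expansion. At a hit we have $\theta^2\le C(d_t+h)$, and the distance afterwards is at most $C(d_t+\theta)$. Thus $d_t+h$ grows by at most $C/\theta$, again a constant times the expansion.

When the orbit leaves the neighborhood of $\gamma'$, we have $d_t\approx1$. This proves the first bound. If the passage instead reaches the end of $\gamma'$, the bound follows from the choice of $A$.

For the second bound, put $t_*=v^{-1}\log(1/d)$. If the passage began at least $t_*$ steps earlier, use (3.1). Otherwise the first bound in reversed time, together with (2.2), gives
$$\Lambda^+\gtrsim d^{-1}e^{-EX},\tag{4.1}$$
where $X$ is the displacement since the beginning of the passage. By (2.1) and (3.1), $EX\le(v-u)t_*+o(L)$. The bound follows. ∎

We convert expansion into probability by the following rule.

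**(P)** From a standard family $\mathcal G$, keep the points that follow a specified piece of $\gamma'$, with specified hits and with $\Lambda^+\ge M$. Their image is dominated by a standard family with $\mathcal Z\lesssim\mathcal Z(\mathcal G)/M$.

Indeed, the itinerary selects an interval on each curve. Its image is one smooth unstable curve in the region $\cos\varphi\ge c\rho$. On the retained part, the density has been divided by at least $M$.

### 4.2. The probability estimate

Let $Q_0$ be the table with all shutters open. A *random orbit* in state $s$ starts from the SRB measure of $(Q_0,E')$. Its past runs in $Q_0$ and its future in $Q_s$. If its initial point lies on a shutter, we change the table one collision later.

Choose $n=O(L)$, much larger than the length of $\gamma$, with $\vartheta^n\le m^2$. We count only queries made after the change of table and up to flight $n$.

Call a passage *clean* if it follows $\gamma'$ in the forward direction, queries all the shutters, and hits none of the first $p-1$.

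**Lemma 6.** *Take a fixed number of independent random orbits, in arbitrary states. Consider the event that each makes a query and that together they query all shutters. Outside a set of probability $m\omega^{1/5}$, this event implies that $E'=E$, that there is only one orbit, and that all its queries belong to one clean passage.*

*Proof.* A query outside all passages is steep. For each orbit and each shutter, mark the first such query, if any, and call it a *stray*. Passages and strays will be called *objects*.

A *pattern* lists the objects with their times, their positions along $\gamma'$, their queries and their hits. Each object has $\rho^{-o(1)}$ possible descriptions. We bound the probability of a pattern by following $\mathcal Z$ from time $-n$. By (F2), each stretch between objects multiplies $\mathcal Z$ by at most $C$.

*Passages.* If some passage has at least three queries, distinguish one such passage. Suppose it has $k$ queries. Apply Lemma 5 at its second and its next to last query, which are separated by at least $k-3$ links. By (P), this passage contributes a factor
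$$\lesssim h^D\Lambda^{-k}.\tag{4.2}$$

Only the flight $\Gamma_i$ of $\gamma'$ comes near $P_i$. So two passages can overlap only between the last query of one and the first query of the other. To remove overlaps, cut each passage that precedes the distinguished one in the same orbit just after its last query. Start every other undistinguished passage just before its first query.

Each of these passages retains one of the two bounds of Lemma 5(b). If it has $k\le2$ queries, use that bound at a flat query, with $d=C\rho_1$. If $k\ge3$, argue as for (4.2). Since $u/v>1/2$ and $K_1$ is large, its factor is at most $\rho_1^{1/3}\Lambda^{-k}$ in both cases. Let $N$ be the number of these passages.

*Strays.* A stray restricts each curve to intervals of length $Cw$. Call it *isolated* if it is the last object of its orbit, or if the next object begins at least $\ell_*/2$ steps later. By (F2), an isolated stray contributes a factor $C(w+\vartheta^{\ell_*/2})\le\omega$. Any other stray contributes at most $C$.

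Let there be $q$ strays, of which $G$ are isolated. By Lemma 4(a), among three consecutive strays with no passage between them, one of the first two is isolated. Thus $q\le2G+2(N+1)$. If there is no distinguished passage, then $q\le2G+2N$.

*Patterns with $N+G\ge1$.* The passages make at least $p-q$ queries. If there is a distinguished passage, the probability of the pattern is
$$\lesssim h^D\Lambda^{-p+q}\rho_1^{N/3}\omega^G\lesssim m\,\omega^{(N+G)/2},$$
because $K_1$ is large compared with $K_0$.

If there is none, the bound is $\Lambda^{-p}\omega^{(N+G)/2}$. In that case $p\le2N+q\le4(N+G)$. Choose $p$ so large that $\omega^{p/16}\le h^D$. The bound is then at most $m\omega^{(N+G)/4}$.

There are at most $3(N+G+1)$ objects. Summing over all patterns with $N+G\ge1$ therefore gives $\lesssim m\omega^{1/4}$.

*Patterns with $N=G=0$ and a stray.* There is now one orbit and one passage. It is preceded by one or two strays, the last at most $\ell_*/2$ steps before it begins. Here we estimate backward in time.

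Replace the initial SRB measure by $T_0^M\nu_0$, where $T_0$ is the map of $Q_0$. We can let $M\to\infty$ afterwards, since the event is bounded by curves of SRB measure zero. Express its probability as an integral against $\nu_0$ at the end of the passage, and regard $\nu_0$ as a family of stable curves.

Pull this family back through the passage, with the Jacobian weight $e^{EX}$. By (2.2), $e^{EX}/\Lambda^-\approx1/\Lambda^+\lesssim m$. So (P), in reversed time, gives a dominating stable family with $\mathcal Z\lesssim m$. Pulling back further to the stray multiplies $\mathcal Z$ by at most $e^{C\ell_*}$.

At the stray the curves have length at most $Cw$, and $\cos\varphi\ge\rho_1/2$. By (F4), the probability is
$$\lesssim m\,e^{C\ell_*}w^{\alpha_0}/\rho_1\le m\omega .$$

*One passage and no stray.* This passage queries all shutters. If it follows the reversal of $\gamma'$, its probability is $\lesssim h^D\Lambda_*^{-p}\le m\omega$, for large $p$. If it hits one of the shutters $2,\dots,p-1$, then $\theta\le Ch$ by Lemma 5(a), and its probability is $\lesssim mh$.

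Otherwise it passes each of these shutters without a hit. A query without a hit, at slope $a$, passes within $h_i/2+Ca^2$ of $P_i$. By the definition of $h_*$, the orbit is within $h_*/10$ of $\gamma'$ at $\Gamma_{i_*}$, where its slope is $O(H)$. For $E'\ne E$ this contradicts Lemma 4(b).

Let $E'=E$. The heights at shutters $2,\dots,p-1$ are at most $h'$. By the choice of $h'$,
$$\text{the flight leaving shutter 1 and the flight reaching shutter }p\text{ have }|y|\le h/4.\tag{4.3}$$
If shutter 1 is open, the passage is clean.

If it is closed, the orbit has hit it at an angle $\asymp\sqrt h$. The past of the orbit then separates from $\gamma$ within $(2v)^{-1}\log(1/h)+C_0L$ steps. Inserting this into (4.1) improves (4.2) by the factor $h^{(v-u)/2v}$. Since $v>u$, this is at most $\omega$ for large $K_1$.

The exceptional probabilities add up to $\lesssim m\omega^{1/4}$, which is at most $m\omega^{1/5}$ for large $K_1$. ∎

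## 5. The second difference of the current

We now prove the Proposition. For a function $F$ on $\{0,1\}^p$ and $S\subset[p]=\{1,\dots,p\}$, put
$$\widehat F(S)=2^{-p}\sum_s(-1)^{\sum_{i\in S}s_i}F(s).$$

### 5.1. Reduction to one observable

Let $a(s)$ and $b(s)$ be the expected displacement and duration of flight $n$ of the random orbit. By (F3),
$$j(Q_s,E')=a(s)/b(s)+O(m^2).$$

Only orbits that query every shutter in $S$ contribute to $\widehat a(S)$ and $\widehat b(S)$. The others cancel in pairs when the first unqueried shutter in $S$ is switched. This is the standard argument that bounds the Fourier degree of a decision tree [O, Chapter 3].

Set $b_0=\widehat b(\emptyset)$, $j_0=\widehat a(\emptyset)/b_0$, $\Phi=a-j_0b$ and $\Psi=b/b_0-1$. The functions $\Phi$ and $\Psi$ have mean zero. The probability of making any query is $O(npw)$, so $|\Phi|,|\Psi|\le w^{1/2}$. Hence
$$\frac ab=j_0+\frac{\Phi}{b_0}\sum_{k=0}^{k_*}(-\Psi)^k+O(m^2),$$
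where $k_*$ does not depend on $\rho$.

For $k\ge1$, the coefficient of $\Phi\Psi^k$ at $[p]$ is a sum of products of $k+1$ coefficients, at nonempty sets that cover $[p]$. Lemma 6, applied to $k+1$ independent orbits, bounds each product. Thus
$$\widehat{j(Q_\cdot,E')}([p])=\widehat\Phi([p])/b_0+O(m\omega^{1/6}).\tag{5.1}$$
For $E'=E\pm H$, the same lemma shows that the whole right side is $O(m\omega^{1/6})$.

### 5.2. The beam

Let $E'=E$ and $g=\Delta-j_0\tau$. Clean passages occur in only two states: all shutters open, or only shutter $p$ closed. Call the corresponding maps $T_0$ and $T_1$.

Consider the collisions just before $\Gamma_p$ whose past has followed $\gamma$ and queried shutters $1,\dots,p-1$ without a hit. Let $\mu$ be the restriction of the SRB measure of $T_0$ to this set. As in (4.3), all its points go on to query shutter $p$, with $|y|\le h/4$.

Sum over the possible times of the passage. Stationarity and Lemma 6 give
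$$2^p\,\widehat\Phi([p])=\sum_{k=0}^{n'}\int\big(g\circ T_0^k-g\circ T_1^k\big)\,d\mu+O(m\omega^{1/6}),\tag{5.2}$$
where $n/2\le n'\le n$. To obtain this formula, note that in the absence of earlier queries the two states produce the same orbit up to shutter $p$. Orbits with additional queries are covered by Lemma 6, and each is counted at most $n$ times.

We first show that
$$|\mu|\gtrsim m.\tag{5.3}$$
Consider the point of $\gamma$ lying $v^{-1}\log(1/h)$ steps before $\Gamma_1$. From there to $\Gamma_1$ we have $\Lambda^-\approx1/h$. From there to $\Gamma_p$ we have $\Lambda^+\approx h^{-u/v}\Lambda^p$.

Pull a stable curve back along $\gamma$ from $\Gamma_p$ to this point. Let $V$ be a piece of it of length $\rho^{C_0}$, with $C_0$ large. Points within $m\rho^{C_0}$ of $V$ pass within $h'/10$ of $\gamma$ at all shutters. They therefore pass within $h_*/10$ at shutter $i_*$, and belong to the beam. Applying (2.3) to the vertical translates of $V$ and integrating proves (5.3).

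Next we follow the beam. Under $T_0$ it stays near $\gamma$ for
$$k_0=v^{-1}\log(1/h)+O(C_0L)$$
steps, because backward typical segments expand at rate $v$. Under $T_1$ it hits shutter $p$ at an angle $\theta\asymp\sqrt h$, and then stays near $\gamma$ for
$$k_1=(2v)^{-1}\log(1/h)+O(C_0L)$$
steps.

The past of the beam follows $\gamma$ until $\Lambda^-$, measured from $\Gamma_1$, is $\approx1/h$. From that entrance to time $k_i$, the total expansion is $\approx1/m$ in both cases. Thus $T_i^{k_i}\mu$ is a standard family with
$$\mathcal Z\lesssim m\lesssim|\mu| .$$
For $i=1$ this needs one remark. The hit cuts each curve along homogeneity strips, but the pieces join into one smooth curve. At time $k_1$, the derivative of $\log\theta$ along this curve is $\lesssim1$. Cutting it into pieces of length $\rho^{C_0}$ therefore gives standard densities and preserves the bound on $\mathcal Z$.

The SRB average of $g$ for either map is $O(w^{1/2})$. By (F3), the terms with $k\ge k_i$ consequently contribute only $O(C_0L)|\mu|$ to $\sum_k\int g\circ T_i^k\,d\mu$.

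Up to time $k_1$, the two sums of $g$ agree to within $O(1)$. Between $k_1$ and $k_0$, the unreflected beam follows a backward typical segment. By continuity, $j_0=\bar\Delta/\bar\tau+o(1)$. So the mean of $g$ on that segment is
$$-\bar\Delta-j_0\bar\tau+o(1)=-2\bar\Delta+o(1).$$
The sum in (5.2) therefore equals
$$-|\mu|\Big(\frac{\bar\Delta}{v}\log\frac1h+O(C_0L)\Big).$$
Since $\log(1/h)\ge K_1^2L$, the first term dominates for large $K_1$. With (5.1) and (5.3), this gives
$$\big|\widehat{j(Q_\cdot,E)}([p])\big|\gtrsim m .$$

### 5.3. The exponent

The same coefficient is $O(m\omega^{1/6})$ at the fields $E\pm H$. So, for large $K_1$, at least one state $s$ satisfies
$$|\delta_H^2j(Q_s,E)|\ge\rho^{C_0}m .$$

The quantities $h$, $\delta_1$ and $C_0$ do not depend on $p$. By (3.2) and the choice of $i_*$,
$$\lim_{p\to\infty}\ \limsup_{\rho\to0}\frac{\log(\rho^{C_0}m)}{\log H}=1+\frac{\log\Lambda}{\log\Lambda_*}=1+\frac{u\ell_++v\ell_-}{v\ell_++u\ell_-}.$$
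The right side tends to $D$ as $K_0\to\infty$.

Choose $K_0$ so that it is less than $\beta$, and then choose $K_1$ and $p$ large. For all small $\rho$ we obtain $|\delta^2_Hj(Q_s,E)|>H^\beta$. Since $Q_s\to Q$ in $C^R$ and $H\to0$, the Proposition follows. ∎

## 6. Conclusions

For generic smooth scatterers, grazing trajectories prevent the stationary current from being $C^2$ on any interval of small fields. The loss of regularity is quantitative: the Hölder exponent at a given nonzero field is generically at most the dimension of the stationary measure.

Dissipation enters the proof at both ends of the beam. At the entrance, the stationary measure gives more weight to the direct beam than to the reflected one. At the exit, the direct beam spends longer on a trajectory whose drift is opposite to the stationary drift.

The theorem concerns generic tables. It covers generic small deformations of the table of [BDL], but does not decide the case of exactly circular scatterers, and $E_*$ is not explicit. It does not decide whether the first derivative is discontinuous, as was also suggested there. We do not claim that the exponent $D$ is optimal.

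## References

[BDL] F. Bonetto, D. Daems, J.L. Lebowitz: Properties of stationary nonequilibrium states in the thermostatted periodic Lorentz gas I: the one particle system, *J. Stat. Phys.* **101** (2000) 35–60.

[BS] V. Baladi, D. Smania: Linear response formula for piecewise expanding unimodal maps, *Nonlinearity* **21** (2008) 677–711.

[C1] N. Chernov: Sinai billiards under small external forces, *Ann. Henri Poincaré* **2** (2001) 197–236.

[C2] N. Chernov: Sinai billiards under small external forces II, *Ann. Henri Poincaré* **9** (2008) 91–107.

[Ca] G. Canestrari: Linear response for Sinai billiards with small holes, arXiv:2604.19671.

[CD] N. Chernov, D. Dolgopyat: Brownian Brownian motion I, *Mem. Amer. Math. Soc.* **198** (2009), no. 927.

[CELS] N. Chernov, G. Eyink, J.L. Lebowitz, Ya.G. Sinai: Steady-state electrical conduction in the periodic Lorentz gas, *Commun. Math. Phys.* **154** (1993) 569–601.

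[CM] N. Chernov, R. Markarian: *Chaotic Billiards*, American Mathematical Society (2006).

[CZZ] N. Chernov, H.-K. Zhang, P. Zhang: Electrical current in Sinai billiards under general small forces, arXiv:1308.5283.

[DZ] M.F. Demers, H.-K. Zhang: A functional analytic approach to perturbations of the Lorentz gas, *Commun. Math. Phys.* **324** (2013) 767–830.

[KD] R. Klages, J.R. Dorfman: Simple maps with fractal diffusion coefficients, *Phys. Rev. Lett.* **74** (1995) 387–390.

[KHK] G. Keller, P.J. Howard, R. Klages: Continuity properties of transport coefficients in simple maps, *Nonlinearity* **21** (2008) 1719–1743.

[MH] B. Moran, W.G. Hoover, S. Bestiale: Diffusion in a periodic Lorentz gas, *J. Stat. Phys.* **48** (1987) 709–726.

[O] R. O'Donnell: *Analysis of Boolean Functions*, Cambridge University Press (2014).

[R] D. Ruelle: Differentiation of SRB states, *Commun. Math. Phys.* **187** (1997) 227–241.

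[W] M. Wojtkowski: W-flows on Weyl manifolds and Gaussian thermostats, *J. Math. Pures Appl.* **79** (2000) 953–974.

[Wo] C.L. Wormell: On convergence of linear response formulae in some piecewise hyperbolic maps, arXiv:2206.09292.
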